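\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\w}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\hG}{\widehat{G}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\map}{\longrightarrow}
\newcommand{\Mod}[1]{{#1}\mbox{-\bf Mod}}
\newcommand{\pf}{\noindent{\it Proof. }}
\newcommand{\qed}{\ \ \ $\square$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{An Elementary Proof of the Classification of\\
Commutative Twisted Quantum Doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}
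\maketitle

\section{Introduction}

Our aim is to give a short proof, from the definitions, of the theorem of
Mason and Ng \cite{MN} which classifies the commutative twisted quantum
doubles.

Dijkgraaf, Pasquier and Roche \cite{DPR} attached a quasi-triangular
quasi-Hopf algebra $D^\w(G)$ to a finite group $G$ and a normalized
3-cocycle $\w$, and proposed its module category as a model for a
holomorphic orbifold. To compare two such models one has to solve the
following problem.
\begin{center}
$(*)$\hspace{0.5cm}
\begin{minipage}[c]{4.6in}
Decide whether $\Mod{D^{\w_1}(G_1)}$ and $\Mod{D^{\w_2}(G_2)}$ are related
by a $\BC$-linear braided equivalence.
\end{minipage}
\end{center}
Mason and Ng solved $(*)$ for commutative doubles. The group-like elements
of such a double form an abelian group $\Ga^\w$ with a non-degenerate
quadratic form $q_\w$. Their main result \cite[Theorems 10.4 and 10.5]{MN},
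which is Theorem \ref{main} below, says that three relations coincide: gauge
equivalence of the doubles, braided equivalence of the module categories, and
equivalence of the quadratic spaces $(\Ga^\w,q_\w)$.

The difficulty is to produce a gauge transformation from an equivalence of
quadratic spaces. In \cite{MN} this is done by quoting the theorem of
Eilenberg and Mac Lane \cite[Theorem 26.1]{EM} that the abelian cohomology
group $H^3_{ab}(A,\Pi)$ is the group of quadratic forms $A\to\Pi$. Today one
would quote the classification of pointed braided categories
\cite[\S3]{JS}, which is the same theorem in categorical form. Its usual proof
computes both groups for cyclic $A$ and then determines how they behave under
direct sums; see \cite{Br} for an outline, and Galindo \cite{Gal} for a recent
proof by reduction to cyclic groups. Quinn \cite[\S2.5]{Qu} instead uses a
cyclic decomposition to put a braided category into normal form. The half of
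the theorem that is needed for $(*)$ also follows from Deligne's description
of strictly commutative Picard categories by two-term complexes
\cite[\S1.4]{De}, which depends on coherence for symmetric monoidal
categories.

We replace these arguments by a single induction (Lemma \ref{key}). Given any
non-zero $a\in A$, we solve one pair of difference equations, and the solution
moves the cocycle down to $A/\langle a\rangle$. This takes three substitutions
in the cocycle identity. It needs no cyclic decomposition, no cohomology of
cyclic groups or of direct sums, no coherence theorem, and no distinction
between odd and even order. The remainder of the proof consists in regarding
$D^\w(G)$ as the algebra of functions on $\Ga^\w$, which also makes the
transposed isomorphisms and the Morita theory of \cite{MN} unnecessary. Apart
from the construction of $D^\w(G)$, the only fact about quasi-Hopf algebras
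that we quote is that twisting does not change the module category.

The same lemma shortens the other structural results of \cite{MN}. We recover
the correspondence between cohomology classes, quadratic spaces with a
metabolizer, and pairs of lattices (Theorem \ref{triples}) without Wall's
realization theorem \cite{Wa}. The kernel and image of the map $\Lambda$,
which sends $[\w]$ to the extension $\Ga^\w$ of $G$ by $\hG$, are then found
without the K\"unneth formula (Theorem \ref{lambda}). For $G=(\BZ_N)^k$ we show
that gauge equivalence amounts to conjugacy under $\Aut(G)$ (Theorem
\ref{homog}). This is proved in \cite{MN} when $N$ is a power of an odd prime;
here $N$ is arbitrary.

Several of the ingredients are due to others. The statements in section
\ref{s3} are cases of the Eilenberg--Mac Lane theorem, and our contribution
there is the proof of Lemma \ref{key}, which we have not seen elsewhere. The
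cocycles in that lemma are Grillet's symmetric cocycles, whose relation to
strictly symmetric categories is explained in \cite{CCH}. Dividing by
$\langle a\rangle$ is a cochain counterpart of de-equivariantization
\cite{DGNO}. The characters of $D^\w(G)$, the form $q_\w$ and the passage from
a 2-cochain to a gauge transformation come from \cite{MN}, and we write the
elements of $\Ga^\w$ as pairs in the manner of Davydov and Simmons \cite{DS}.
The sharp form of Theorem \ref{triples}(i) is also in \cite{DS}, where it is
deduced from the theory of modular extensions \cite{LKW}. Our lattices are
those given by the $K$-matrices of the physics literature
\cite[Appendix B]{El}. Cocycles like (\ref{omegaB}), built from a bilinear
form on a free abelian group, occur in \cite{Qu}, \cite[\S11]{MN} and
\cite{Br}.

Section \ref{s2} describes the double as an algebra of functions, section
\ref{s3} contains the induction, and section \ref{s4} completes the proof of
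the main theorem. Sections \ref{s5}, \ref{s6} and \ref{s7} treat lattices, the
map $\Lambda$ and homogeneous groups respectively; the main theorem does not
depend on them.

\section{The Double As An Algebra Of Functions}\label{s2}

All cochains are normalized and have coefficients in a trivial module. Our
conventions are
$$
\delta s(y,z)=\frac{s(y)s(z)}{s(yz)}\,,\qquad
\delta f(x,y,z)=\frac{f(y,z)f(x,yz)}{f(xy,z)f(x,y)}\,.
$$
For a 3-cochain $\w$ on an abelian group we set
\begin{equation}\label{slant}
\w_x(y,z)=\frac{\w(x,y,z)\,\w(y,z,x)}{\w(y,x,z)}\,.
\end{equation}

Let $G$ be a finite abelian group with character group $\hG$. As in \cite{MN},
$Z^3(G,\BC^*)_{ab}$ is the group of 3-cocycles $\w$ for which every $\w_x$ is
a coboundary, and $H^3(G,\BC^*)_{ab}$ is its image in cohomology. (These pairs
$(G,\w)$ are exactly the ones whose double is commutative.) Fix such an $\w$.
The double $D=D^\w(G)$ is the quasi-triangular quasi-Hopf algebra with basis
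$e(g)\otimes x$ $(g,x\in G)$, counit $\epsilon(e(g)\otimes x)=\delta_{g,1}$,
and
\begin{align*}
(e(g)\otimes x)(e(h)\otimes y)&=\delta_{g,h}\,\w_g(x,y)\,e(g)\otimes xy\,,\\
\Delta(e(g)\otimes x)&=\sum_{hk=g}\w_x(h,k)\,
  (e(h)\otimes x)\otimes(e(k)\otimes x)\,,\\
\Phi&=\sum_{g,h,k}\w(g,h,k)^{-1}
  (e(g)\otimes 1)\otimes(e(h)\otimes 1)\otimes(e(k)\otimes 1)\,,\\
R&=\sum_{g,h}(e(g)\otimes 1)\otimes(e(h)\otimes g)\,.
\end{align*}
The antipode will not be used. Define
$$
\Ga^\w=\{(x,s)\mid x\in G,\ s\colon G\to\BC^*,\ \delta s=\w_x\}\,,\qquad
q_\w(x,s)=s(x)\,.
$$
For each $x$ the possible $s$ form a coset of $\hG$, so that
$|\Ga^\w|=|G|^2=\dim D$. Throughout this section $u=(x,s)$, $v=(y,t)$ and
$w=(z,r)$ are elements of $\Ga^\w$.

\begin{lem}\label{fun}
The set $\Ga^\w$ is an abelian group under
\begin{equation}\label{law}
uv=\bigl(xy,\ g\mapsto s(g)t(g)\w_g(x,y)\bigr)\,.
\end{equation}
The algebra $D$ is the algebra of all functions $\varphi\colon\Ga^\w\to\BC$,
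and in these terms
\begin{equation}\label{values}
\Delta\varphi(u,v)=\varphi(uv),\quad \epsilon(\varphi)=\varphi(1),\quad
\Phi(u,v,w)=\w(x,y,z)^{-1},\quad R(u,v)=t(x).
\end{equation}
\end{lem}
\pf The equation $\delta s=\w_x$ says that
$\chi_u(e(g)\otimes h)=\delta_{g,x}\,s(h)$ defines an algebra map $D\to\BC$.
Distinct algebra maps are linearly independent, and we have $\dim D$ of them.
So together they identify $D$ with the algebra of functions on $\Ga^\w$.

The algebra map $(\chi_u\otimes\chi_v)\Delta$ sends $e(g)\otimes h$ to
$\delta_{g,xy}\,s(h)t(h)\w_h(x,y)$. Hence the pair (\ref{law}) lies in
$\Ga^\w$, and this map is $\chi_{uv}$. Each $\w_g$ is a coboundary, so it is a
symmetric 2-cocycle, and (\ref{law}) is commutative and associative. It is
also cancellative with identity $(1,1)$, so it is a group law. The other
formulae are obtained by applying the maps $\chi_u$ to the definitions. \qed

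The elements $\sigma_u=\sum_g s(g)\,e(g)\otimes x$ satisfy
$\Delta\sigma_u=\sigma_u\otimes\sigma_u$ and $\sigma_u\sigma_v=\sigma_{uv}$.
There are $\dim D$ of them, so they are all the group-like elements of $D$.
Thus $(\Ga^\w,q_\w)$ is the pair so denoted in \cite{MN}.

A {\em quadratic space} is a finite abelian group $\Ga$ with a function
$q\colon\Ga\to\BC^*$ such that $q(u^n)=q(u)^{n^2}$ for $n\in\BZ$, and such that
$b(u,v)=q(uv)/q(u)q(v)$ is a bicharacter. It is {\em non-degenerate} if $b$
is. An {\em equivalence} of quadratic spaces is a group isomorphism which
preserves $q$.

\begin{lem}\label{quad}
The pair $(\Ga^\w,q_\w)$ is a non-degenerate quadratic space, with
$b_\w(u,v)=s(y)t(x)$. Moreover, $\Phi$ is a 3-cocycle on $\Ga^\w$, and
\begin{equation}\label{three}
\delta\bigl(R(\bullet,u)\bigr)=\Phi_u^{-1},\qquad R(u,u)=q_\w(u),\qquad
R(u,v)R(v,u)=b_\w(u,v).
\end{equation}
\end{lem}
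\pf From (\ref{law}), $\delta s=\w_x$ and $\delta t=\w_y$ we get
$$
\frac{b_\w(u,v)}{s(y)t(x)}=\frac{\w_{xy}(x,y)}{\w_x(x,y)\,\w_y(x,y)}
=\frac{\w(xy,x,y)\,\w(x,y,xy)}{\w(x,xy,y)\,\w(x,y,x)\,\w(y,x,y)}\,,
$$
which is 1 by the cocycle identity at $(x,y,x,y)$. So
$b_\w(u,v)=\chi_u(\sigma_v)$ is a bicharacter. As $b_\w(u,u)=q_\w(u)^2$,
induction gives $q_\w(u^n)=q_\w(u)^{n^2}$. If $b_\w(u,\bullet)=1$, then taking
$v=(1,\alpha)$ with $\alpha\in\hG$ gives $x=1$, and then a general $v$ gives
$s=1$. The remaining claims are read off from (\ref{values}); the first
equation in (\ref{three}) is just $\delta s=\w_x$. \qed

\section{Symmetric 3-Cocycles}\label{s3}

For a 2-cochain $f$ on an abelian group, expanding (\ref{slant}) gives
\begin{equation}\label{cob}
(\delta f)_x=\delta(f_x)\,,\qquad\mbox{where}\quad
f_x(y)=\frac{f(y,x)}{f(x,y)}\,.
\end{equation}
In particular $(\delta f)_x$ is trivial if $f$ is symmetric. The next lemma is
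the converse. In it both groups are written additively, so that the cocycle
identity at $(w,x,y,z)$ reads
\begin{equation}\label{pent}
h(w+x,y,z)-h(x,y,z)=h(w,x+y,z)-h(w,x,y+z)+h(w,x,y)\,.
\end{equation}

\begin{lem}\label{key}
Let $A$ be a finite abelian group, $\Pi$ an abelian group, and
$h\in Z^3(A,\Pi)$ a cocycle with $h_x=0$ for all $x$, that is,
\begin{equation}\label{sym}
h(y,x,z)=h(x,y,z)+h(y,z,x)\,.
\end{equation}
Then $h$ is the coboundary of a symmetric 2-cochain.
\end{lem}
\pf Put $y=x$ in (\ref{sym}); also, add to (\ref{sym}) the equation obtained
by exchanging $x$ and $y$. After renaming the variables, this gives
\begin{equation}\label{rev}
h(x,y,x)=0\,,\qquad h(x,y,z)=-h(z,y,x)\,.
\end{equation}
We use induction on $|A|$, the case $A=0$ being trivial. Pick $a\ne0$ in $A$.
It is enough to find a symmetric 2-cochain $f$ such that
\begin{equation}\label{goal}
\delta f(a,y,z)=h(a,y,z)\qquad\mbox{for all }y,z\in A\,.
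\end{equation}
Indeed, $h'=h-\delta f$ then satisfies (\ref{sym}), by (\ref{cob}), and
$h'(a,\bullet,\bullet)=0$. So $h'$ has period $a$ in its first variable by
(\ref{pent}) with $w=a$, in its last variable by (\ref{rev}), and in its middle
variable by (\ref{sym}). It is therefore inflated from $A/\langle a\rangle$,
and the induction hypothesis applies.

Let $n$ be the order of $a$, and let $T\ni0$ be a transversal for
$\langle a\rangle$ in $A$. All sums below are over $0\le k<n$. Put
$\eta(y)=\sum h(a,ka,y)$. When we sum (\ref{pent}) at $(a,ka,y,z)$ the left
side telescopes to zero, so
$$
\sum h(a,y+ka,z)=\eta(y+z)-\eta(y)\,.
$$
Taking $z=a$ and using (\ref{rev}), we see that $\eta$ has period $a$. Let
$\mu$ equal $\eta$ on $T$ and $0$ elsewhere, so that $\sum\mu(y+ka)=\eta(y)$ and
$\mu(0)=0$. Then the function $\kappa(y,z)=h(a,y,z)+\mu(y)-\mu(y+z)$ satisfies
\begin{equation}\label{flat}
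\sum\kappa(y+ka,z)=0\,,\qquad
\kappa(y,z)+\kappa(z,y+a)=\kappa(z,y)+\kappa(y,z+a)\,.
\end{equation}
In the second equation the terms in $\mu$ cancel, and what is left is
(\ref{pent}) at $(a,y,z,a)$, rewritten by means of (\ref{rev}).

Now set $f=0$ on $T\times T$, and extend $f$ to $A\times A$ by the rules
$$
f(y+a,z)=f(y,z)-\kappa(y,z)\,,\qquad f(y,z+a)=f(y,z)-\kappa(z,y)\,.
$$
By (\ref{flat}), $n$ steps of either kind restore the initial value, and steps
of the two kinds commute. So there is exactly one such $f$. Its transpose
satisfies the same conditions, hence $f$ is symmetric. It is normalized because
$\kappa(y,0)=0$, and therefore $f(a,z)=-\kappa(0,z)=\mu(z)$. Thus
$$
\delta f(a,y,z)=\kappa(y,z)+\mu(y+z)-\mu(y)=h(a,y,z)\,,
$$
which is (\ref{goal}). \qed

\begin{prop}\label{trace}
Let $A$ be a finite abelian group, $\zeta\in Z^3(A,\BC^*)$, and $c$ a 2-cochain
such that
$$
\zeta_x=\delta\bigl(c(x,\bullet)\bigr)\,,\qquad c(x,x)=1\,,\qquad
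c(x,y)c(y,x)=1
$$
for all $x,y\in A$. Then there is a 2-cochain $F$ with $\zeta=\delta F$ and
$c(x,y)=F(y,x)/F(x,y)$.
\end{prop}
\pf Order the set $A$ totally, and let $f(y,x)$ be $c(x,y)$ if $x<y$ and $1$
otherwise. Then $f_x=c(x,\bullet)$ for all $x$, so $(\zeta/\delta f)_x=1$ by
(\ref{cob}). By Lemma \ref{key}, $\zeta/\delta f=\delta f'$ with $f'$ symmetric.
Take $F=ff'$. \qed

\section{Gauge Equivalence}\label{s4}

A {\em gauge transformation} of a quasi-triangular quasi-bialgebra $D$ is an
invertible $F\in D\otimes D$ with
$(\epsilon\otimes id)F=(id\otimes\epsilon)F=1$. The twist $D_F$ has the algebra
structure and counit of $D$, together with
$$
\Delta_F=F\Delta(\bullet)F^{-1},\quad
\Phi_F=F_{23}\,(id\otimes\Delta)(F)\,\Phi\,(\Delta\otimes id)(F^{-1})\,F_{12}^{-1},
\quad R_F=F_{21}RF^{-1}.
$$
One calls $D'$ {\em gauge equivalent} to $D$ if it is isomorphic to some $D_F$
as a quasi-triangular quasi-bialgebra. For $D=D^\w(G)$, Lemma \ref{fun} shows
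that a gauge transformation is the same thing as a 2-cochain $F$ on $\Ga^\w$,
and that
\begin{equation}\label{twist}
\Delta_F=\Delta\,,\qquad \Phi_F=\Phi\,\delta F\,,\qquad
R_F(u,v)=R(u,v)\frac{F(v,u)}{F(u,v)}\,.
\end{equation}

\begin{thm}[Mason--Ng]\label{main}
For $i=1,2$, let $G_i$ be a finite abelian group and
$\w_i\in Z^3(G_i,\BC^*)_{ab}$. The following conditions are equivalent.
\begin{enumerate}
\item[\rm (i)] $D^{\w_1}(G_1)$ and $D^{\w_2}(G_2)$ are gauge equivalent.
\item[\rm (ii)] $\Mod{D^{\w_1}(G_1)}$ and $\Mod{D^{\w_2}(G_2)}$ are equivalent
as $\BC$-linear braided monoidal categories.
\item[\rm (iii)] The quadratic spaces $(\Ga^{\w_1},q_{\w_1})$ and
$(\Ga^{\w_2},q_{\w_2})$ are equivalent.
\end{enumerate}
\end{thm}
\pf (i) $\Rightarrow$ (ii). For any $D$ and $F$, the identity functor, with the
tensor structure given by $F$, is a linear braided equivalence between
$\Mod{D}$ and $\Mod{D_F}$ \cite[\S XV.3]{Ka}.

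(ii) $\Rightarrow$ (iii). By Lemma \ref{fun}, the simple $D^\w(G)$-modules are
the lines $V_u$ $(u\in\Ga^\w)$ on which $\varphi$ acts as $\varphi(u)$, and
$V_u\otimes V_v\cong V_{uv}$. The braiding of $V_u$ with itself is the scalar
$R(u,u)=q_\w(u)$. A linear braided equivalence gives a bijection between the
classes of simple modules which respects tensor products and these scalars.

(iii) $\Rightarrow$ (i). Identify the two quadratic spaces with a single space
$(\Ga,q)$. By Lemma \ref{fun}, both doubles become the algebra of functions on
$\Ga$, with the same $\Delta$ and $\epsilon$. Let $\Phi_i$ and $R_i$ be their
associators and $R$-matrices. By (\ref{three}), the functions
$$
\zeta=\Phi_1/\Phi_2\,,\qquad c(u,v)=R_2(v,u)/R_1(v,u)
$$
satisfy the hypotheses of Proposition \ref{trace} with $A=\Ga$. The resulting
$F$ satisfies $\Phi_1=\Phi_2\,\delta F$ and $R_1(u,v)=R_2(u,v)F(v,u)/F(u,v)$.
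By (\ref{twist}), $D^{\w_1}(G_1)=D^{\w_2}(G_2)_F$. \qed

\begin{remark}{\rm
Theorem 10.5 of \cite{MN} speaks of additive equivalences. This has to be read
as $\BC$-linear, as it is in the introduction of that paper. For complex
conjugation gives an additive braided equivalence between the categories
attached to $\w$ and $\overline\w$, while the conjugate forms
$e^{\pm2\pi i m^2/9}$ on $\BZ_9$ are inequivalent. These forms occur for
$G=\BZ_3$, by Theorem \ref{triples}.}
\end{remark}

\section{Metabolic Triples And Lattices}\label{s5}

\begin{defn}{\rm
A {\em metabolic triple} $(\Ga,q,\hG)$ is a non-degenerate quadratic space
containing $\hG$ as a {\em metabolizer}, that is, $q|_{\hG}=1$ and
$\hG^\perp=\hG$. An {\em isomorphism} of triples is an equivalence of quadratic
spaces which is the identity on $\hG$.}
\end{defn}
In a metabolic triple, the rule $b(u,\alpha)=\alpha(\bar u)$ $(\alpha\in\hG)$
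defines a homomorphism $u\mapsto\bar u$ and an exact sequence
\begin{equation}\label{ext}
1\map\hG\map\Ga\map G\map1\,.
\end{equation}
An isomorphism of triples is thus an equivalence of extensions. By Lemma
\ref{quad}, the embedding $\alpha\mapsto(1,\alpha)$ makes $(\Ga^\w,q_\w,\hG)$ a
metabolic triple, in which $(x,s)$ maps to $x\in G$.

Write $\ex(r)=e^{2\pi ir}$. Let $M\subseteq L$ be lattices with a
non-degenerate symmetric rational form $\langle\bullet,\bullet\rangle$, such
that $M$ is even and self-dual and $L/M=G$. Let $L_0\subseteq M$ be the dual of
$L$. Then $q_L(l+L_0)=\ex(\langle l,l\rangle/2)$ is a non-degenerate quadratic
form on $L/L_0$. Since $M$ is even and self-dual, $M/L_0$ is a metabolizer, and
the pairing identifies it with $\hG$. So $M\subseteq L$ also gives a metabolic
triple.

We shall construct cocycles and lattices from the same data. Fix a surjection
$p\mapsto\bar p$ from a free abelian group $P$ of finite rank onto $G$, with
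kernel $K$, and a set-theoretic section $x\mapsto\tilde x$ with $\tilde1=0$.
Each $\xi\in K^*=\Hom(K,\BZ)$ extends uniquely to a homomorphism $P\to\BQ$, and
so defines a character $\bar\xi\colon\bar p\mapsto\ex\xi(p)$. Every character of
$G$ arises in this way. Let $\mathcal B$ be the group of bilinear forms
$B\colon P\times P\to\BQ$ which are integral on $K\times K$. For
$B\in\mathcal B$ put
\begin{equation}\label{omegaB}
\w^B(x,y,z)=\ex B(\tilde x,\ \tilde y+\tilde z-\widetilde{yz})
\end{equation}
and
\begin{equation}\label{LB}
M=K\oplus K^*\ \subseteq\ L=P\oplus K^*\,,\qquad
\tfrac12\langle(p,\xi),(p,\xi)\rangle=B(p,p)+\xi(p)\,.
\end{equation}
Then $L/M=G$ and $M$ is even. It is self-dual because its Gram matrix, in dual
bases of $K$ and $K^*$, has the shape
$\left(\begin{smallmatrix}*&I\\ I&0\end{smallmatrix}\right)$.

We say that $B$ {\em presents} a triple $(\Ga,q,\hG)$ if $P\to G$ lifts to a
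homomorphism $\lambda\colon P\to\Ga$ with $q(\lambda p)=\ex B(p,p)$.

\begin{lem}\label{present}
\begin{enumerate}
\item[\rm (i)] Every metabolic triple is presented by some $B\in\mathcal B$,
which may be taken upper triangular in any given basis of $K$.
\item[\rm (ii)] A triple presented by $B$ is isomorphic to the triple of the
lattices {\rm(\ref{LB})}.
\item[\rm (iii)] We have $\w^B\in Z^3(G,\BC^*)_{ab}$, and $B$ presents the
triple of $\w^B$.
\end{enumerate}
\end{lem}
\pf (i) Choose any lift $\lambda$. The values of $q$ and $b$ are roots of
unity. Taking their logarithms on a basis of $P$, we obtain a rational
quadratic form $Q$ on $P$ with $q\lambda=\ex Q$. As $\lambda(K)\subseteq\hG$,
the form $Q$ is integral on $K$, and so has integer coefficients in the given
basis of $K$. Let $B$ be the upper triangular form with these coefficients.

(ii) The homomorphism $\pi\colon L\to\Ga$, $\pi(p,\xi)=\lambda(p)\bar\xi$, is
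onto, and $q\pi(p,\xi)=\ex(B(p,p)+\xi(p))$. Hence
$b(\pi l,\pi l')=\ex\langle l,l'\rangle$. Since $b$ is non-degenerate,
$\ker\pi=L_0$. The induced equivalence $L/L_0\to\Ga$ is the identity on $\hG$,
because $(0,\xi)$ represents $\bar\xi$ on both sides.

(iii) The function $\w^B(x,y,z)$ is a character in $x$ and a symmetric
2-cocycle in $(y,z)$. Hence it is a 3-cocycle, and $\w^B_x(y,z)=\w^B(x,y,z)$.
For $p\in P$ and $x=\bar p$ put
$$
s_p(g)=\ex\bigl(B(p,\tilde g)+B(\tilde g,p-\tilde x)\bigr)\,.
$$
As $p-\tilde x\in K$, we have $\delta s_p=\w^B_x$. So
$\w^B\in Z^3(G,\BC^*)_{ab}$, and $\lambda(p)=(\bar p,s_p)$ lies in
$\Ga^{\w^B}$. Bilinearity gives
$s_p(g)s_{p'}(g)\,\w^B_g(\bar p,\bar p')=s_{p+p'}(g)$, so $\lambda$ is a
homomorphism. Finally,
$s_p(x)=\ex(B(p,p)-B(p-\tilde x,p-\tilde x))=\ex B(p,p)$. \qed

\begin{thm}\label{triples}
Let $G$ be a finite abelian group.
\begin{enumerate}
\item[\rm (i)] The map $[\w]\mapsto(\Ga^\w,q_\w,\hG)$ is a bijection from
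$H^3(G,\BC^*)_{ab}$ to the set of isomorphism classes of metabolic triples.
Its inverse sends a triple presented by $B$ to $[\w^B]$.
\item[\rm (ii)] Up to isomorphism, the metabolic triples are exactly the
triples $(L/L_0,q_L,M/L_0)$ of pairs of rational lattices $M\subseteq L$ with
$M$ even and self-dual and $L/M=G$.
\end{enumerate}
\end{thm}
\pf By Lemma \ref{present}, it remains only to show that the map in (i) is well
defined and injective.

Let $\w'=\w\,\delta f$. By (\ref{cob}), $(x,s)\mapsto(x,sf_x)$ is a bijection
$\Ga^\w\to\Ga^{\w'}$ which fixes $\hG$. It preserves (\ref{law}) because
$f_x(g)f_g(x)=1$, and it preserves $q$ because $f_x(x)=1$.

Conversely, an isomorphism of triples $\Ga^\w\to\Ga^{\w'}$ commutes with the
maps to $G$ and with multiplication by $\hG$. So it has the form
$(x,s)\mapsto(x,s\,c(x,\bullet))$, where
$\delta(c(x,\bullet))=(\w'/\w)_x$. Since it preserves $q$ and $b$, we have
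$c(x,x)=1$ and $c(x,y)c(y,x)=1$. By Proposition \ref{trace}, $\w'/\w$ is a
coboundary. \qed

This contains \cite[Theorem 11.3]{MN}.

\section{The Kernel And Image Of $\Lambda$}\label{s6}

Let $\Lambda[\w]\in\Ext(G,\hG)$ be the class of the extension (\ref{ext}) for
$\Ga=\Ga^\w$. Let $\varepsilon$ be the involution of $\Ext(G,\hG)$ which
replaces an extension by its character dual. We write $Q(G)$ for the group of
quadratic forms $G\to\BC^*$, and $\Omega_2(G)=\{x\in G\mid x^2=1\}$.

\begin{thm}\label{lambda}
There is an exact sequence of abelian groups
$$
\Hom(G\otimes G,\BC^*)\map Q(G)\map H^3(G,\BC^*)_{ab}
\stackrel{\Lambda}{\map}\im(1+\varepsilon)\map0\,,
$$
in which the first map is restriction to the diagonal. Moreover,
$\ker\Lambda\cong\Omega_2(G)$.
\end{thm}
\pf For $B\in\mathcal B$, let $E_B$ be the extension of $G$ by $\hG$ obtained
from $P\times\hG$ by identifying each $k\in K$ with the character
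$\bar p\mapsto\ex B(p,k)$. The map $B\mapsto[E_B]$ is the composite
$$
\mathcal B\cong\Hom(K,K^*)\map\Hom(K,\hG)\map\Ext(G,\hG)\,,
$$
which is onto because $K$ and $P$ are free. Let $B^t$ be the transpose of $B$.
The pairing
$$
\bigl((p,\alpha),(p',\alpha')\bigr)\longmapsto
\alpha(\bar p')\,\alpha'(\bar p)\ex B(p',p)
$$
descends to $E_B\times E_{B^t}$, and gives a map $E_{B^t}\to\widehat{E_B}$
which induces the identity on $\hG$ and on $G$. So
$\varepsilon[E_B]=[E_{B^t}]$.

If $B$ presents $\Ga$ and $k\in K$, then $\lambda k$ is the character
$\bar p\mapsto b(\lambda p,\lambda k)=\ex(B(p,k)+B(k,p))$. Therefore
$$
\Lambda[\w^B]=[E_{B+B^t}]=(1+\varepsilon)[E_B]\,.
$$
As $B\mapsto[\w^B]$ is a surjective homomorphism, $\Lambda$ is a homomorphism
with image $\im(1+\varepsilon)$.

The triples for which (\ref{ext}) splits are the groups $G\times\hG$ with
$q(x,\alpha)=q_0(x)\alpha(x)$ and $q_0\in Q(G)$. Such a triple is presented by
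any $B$ with $\ex B(p,p)=q_0(\bar p)$, so $q_0\mapsto[\w^B]$ is a homomorphism
from $Q(G)$ onto $\ker\Lambda$. The self-equivalences of the split extension
are the maps $(x,\alpha)\mapsto(x,\alpha\,c(x,\bullet))$ with $c$ a
bicharacter. By Theorem \ref{triples}, $q_0$ therefore has trivial image
exactly when $q_0(x)=c(x,x)$ for some bicharacter $c$.

Finally, let $G=\prod\langle g_i\rangle$ with $g_i$ of order $n_i$. Such a $c$
exists if and only if every $q_0(g_i)^{n_i}$ is 1 (take $c$ upper triangular).
The square and the $n_i$th power of $q_0(g_i)^{n_i}$ are both 1, so it is a
sign, and is trivial for odd $n_i$. For even $n_i$, the form
$\prod g_j^{m_j}\mapsto\ex(m_i^2/2n_i)$ has sign $-1$ at $i$ and nowhere else.
Hence $\ker\Lambda\cong\Omega_2(G)$. \qed

This recovers \cite[Proposition 6.3, Theorem 8.4 and Remark 8.6]{MN}, with
$Q(G)$ in place of the isomorphic group $H^3_{ab}(G,\BC^*)$.

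\section{Homogeneous Groups}\label{s7}

We use Gasch\"utz's lemma \cite{Gas}: if a finite group $G$ can be generated by
$k$ elements, then every generating $k$-tuple of a quotient of $G$ lifts to a
generating $k$-tuple of $G$. For $G=(\BZ_N)^k$, generating $k$-tuples are bases.
It follows that two surjections from $G$ onto the same group differ by an
automorphism of $G$.

\begin{thm}\label{homog}
Let $G=(\BZ_N)^k$ for positive integers $N$ and $k$, and let
$\w,\w'\in Z^3(G,\BC^*)_{ab}$. Then $D^\w(G)$ and $D^{\w'}(G)$ are gauge
equivalent exactly when $[\w]=[\phi^*\w']$ for some $\phi\in\Aut(G)$.
\end{thm}
\pf The map $(x,s)\mapsto(\phi^{-1}x,s\circ\phi)$ is an equivalence
$\Ga^{\w'}\to\Ga^{\phi^*\w'}$. So the condition is sufficient, by Theorems
\ref{triples} and \ref{main}.

Since $\hG$ has exponent $N$, the number $\rho_\w(x)=q_\w(x,s)^N=s(x)^N$ does
not depend on $s$. Clearly $\rho_{\w\w'}=\rho_\w\rho_{\w'}$ and
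$\rho_{\phi^*\w}=\rho_\w\circ\phi$. We claim that $\rho_\w$ determines $[\w]$.
Suppose that $\rho_\w=1$. Take $P=\BZ^k$ and $K=NP$, and present the triple of
$\w$ by a form $B$ which is upper triangular in the standard basis. Then
$NB(p,p)\in\BZ$ for all $p$, so $NB$ is integral on $P\times P$. Hence $\w^B=1$
and $[\w]=1$, as claimed.

Now let the doubles be gauge equivalent, and identify their quadratic spaces
with one space $(\Ga,q)$. There are two projections $\pi,\pi'\colon\Ga\to G$,
and $q^N=\rho_\w\circ\pi=\rho_{\w'}\circ\pi'$. So $q^N$ descends to a function
$\rho$ on $H=\Ga/(\ker\pi\cdot\ker\pi')$. If $\nu,\nu'\colon G\to H$ are the
surjections induced by $\pi,\pi'$, then $\rho_\w=\rho\circ\nu$ and
$\rho_{\w'}=\rho\circ\nu'$. Choose $\phi\in\Aut(G)$ with $\nu=\nu'\circ\phi$.
Then $\rho_\w=\rho_{\phi^*\w'}$, and so $[\w]=[\phi^*\w']$. \qed

When $N$ is a power of an odd prime, this is \cite[Theorem 13.8(ii)]{MN}.

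\end{document}
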